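\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact exponents for mutual information scrambling in the open Ising spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an open transverse-field Ising chain of $L$ spins, with longitudinal fields on the two end spins, quenched from the N\'eel state. We derive the large-$L$ behaviour of the von Neumann mutual information between two end intervals of any fixed length. At the critical transverse field the primary peak decays as $L^{-2}$, while its revivals decay as $L^{-5/3}$. Away from the critical field both decay as $L^{-4/3}$. In each case we obtain the amplitude and the profile in time. The results include the integrable chain simulated by Khetrapal and Pedersen. They show that neither the quasi-particle exponent $1/2$ nor the free-fermion exponent $2/3$ describes this system.
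\end{abstract}

\maketitle

\section{Introduction}

After a quantum quench, the mutual information between two distant intervals develops a peak. Alba and Calabrese \cite{AC} proposed its decay with the distance $d$ as a way to tell integrable systems from chaotic ones. Khetrapal and Pedersen \cite{KP} applied this test to open Ising chains of up to $26$ spins. They found a slower decay in the integrable case, which they compared with the law $d^{-1/2}$ of \cite{AC}. They also observed further peaks at odd multiples of the time of the first.

Two analytic predictions are available for free chains. The exponent $1/2$ comes from the quasi-particle picture \cite{CC}. Its two-interval form was derived for the fermions of the XY chain in \cite{PB}, for intervals that grow in proportion to $d$. For intervals of fixed length, \cite{AC} found $d^{-2/3}$ in the tight-binding chain, and numerically about $d^{-1}$ in an interacting XXZ chain. That work asked whether $2/3$ is universal among non-interacting systems, and whether a larger exponent signals interactions.

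In this work we solve the integrable case of \cite{KP} at large $L$, keeping its boundary fields and using the reduced density matrix of the spins. We find the exponents $2$, $5/3$ and $4/3$, so both questions of \cite{AC} have a negative answer for spin chains. All the results are analytic. We prove nothing about the non-integrable chain.

\subsection{Setup}

The Hamiltonian is
\begin{align}\label{H}
H=g\sum_{j=1}^L\sigma^x_j+\sum_{j=1}^{L-1}\sigma^z_j\sigma^z_{j+1}-\zeta(\sigma^z_1+\sigma^z_L),
\qquad g,\zeta>0,\quad |1-\zeta^2|<g .
\end{align}
For $\zeta=1$ every $g>0$ is allowed, and (\ref{H}) is the Hamiltonian of \cite{KP} with $h=0$ and $J=1$. The integrable case simulated there is $g=\zeta=1$. The initial state is either N\'eel state along $z$, and $L$ may be even or odd. We measure time by
\begin{align}
\tau=\frac{t}{t_0},\qquad t_0=\frac{L+3/2}{2v},\qquad v=2\min(1,g),
\end{align}
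where $v$ is the maximal quasi-particle velocity.

\subsection{Entanglement entropy and mutual information}

We take $A=[1:\ell]$ and $B=[L-\ell+1:L]$, so that $d=L-2\ell$. The choice in \cite{KP} is $\ell=2$. With $S_X=-\Tr\rho_X\ln\rho_X$, define
\begin{align}
I=S_A+S_B-S_{A\cup B},\qquad I_\nu=\max_{|\tau-\nu|\le1/2}I\quad(\nu=1,3,5,\dots).
\end{align}
We call $I_1$ the primary peak and $I_3,I_5,\dots$ its revivals.

All limits are $L\to\infty$ with $g,\zeta,\ell$ fixed and $0\le\tau\le\tau_{\max}$, for an arbitrary fixed $\tau_{\max}$. The symbol $\delta$ denotes an arbitrarily small fixed positive number. A quantity is called \emph{negligible} if it decays faster than every power of $L$.

\subsection{Quasi-particle picture}

The following counting explains the exponents, although the derivation does not rely on it. Pairs created at the centre of the chain reach the two ends together, possibly after reflections \cite{MAC,KP}. Each contributing mode adds a matrix of rank one to the fermionic correlations between $A$ and $B$. Its size is $L^{-1/2}$ in general, and $L^{-1/3}$ at the maximal velocity.

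The spin operators of each interval are even in the fermions. A correlation between spins therefore needs two different modes, and the mutual information is of the order of its square.

For $g\ne1$ there are two fastest modes, with opposite energies, and they give $(L^{-1/3}L^{-1/3})^2$. For $g=1$ these merge into a single mode of zero energy. The primary peak must then be built from slower modes, which give $(L^{-1/2}L^{-1/2})^2$. At a revival the fastest mode returns together with slower ones that have been reflected fewer times, which gives $(L^{-1/3}L^{-1/2})^2$.

\subsection{Implementation using free fermions}

The boundary fields are made quadratic by enlarging the chain, as in \cite{CPV}. Add a spin $0$ with $\sigma^z_0=-1$. Put $n=L+1$ and $X_j=\sigma^x_0\cdots\sigma^x_{j-1}$, with $X_0=1$, and define $2n$ Majorana operators by
\begin{align}
\gamma_{2j}=X_j\sigma^z_j\ \ (1\le j\le L),\qquad
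\gamma_{2j+1}=X_j\sigma^y_j\ \ (0\le j\le L),\qquad \gamma_{2n}=-X_n .
\end{align}
The products $i\gamma_m\gamma_{m+1}$ conserve $\sigma_0^z$ and act successively as $-\sigma^z_1,\ \sigma^x_1,\ \sigma^z_1\sigma^z_2,\dots,\sigma^x_L,\ -\sigma^z_L$. Thus
\begin{align}
H=\sum_{m=1}^{2n-1}J_m\,i\gamma_m\gamma_{m+1},\qquad (J_m)=(\zeta,g,1,g,\dots,1,g,\zeta).
\end{align}
The initial state is a joint eigenvector of all $i\gamma_{2r-1}\gamma_{2r}$, so Wick's theorem holds at all times.

Let $T$ be the real symmetric tridiagonal matrix with zero diagonal and $T_{m,m+1}=J_m$. The operators $c_m=i^{-m}\gamma_m$ obey $\dot c=2iTc$. Hence the matrix $G_{mm'}=\langle c_mc_{m'}^\dagger\rangle-\delta_{mm'}$ evolves as
\begin{align}\label{G}
G(t)=e^{2iTt}(-\mathsf S+V)e^{-2iTt}.
\end{align}
Here $\mathsf S$ exchanges the sites $2r-1$ and $2r$ of each cell $r=1,\dots,n$. The matrix $V$ corrects the signs of the first and last bonds according to the orientation of the end spins.

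From now on $1\le a,b\le2\ell+1$, and $\bar m=2n+1-m$. The operators on $A$ are exactly the even polynomials in the $c_a$. Those on $B$ are exactly the even polynomials in the $c_{\bar b}$. Therefore $\rho_{A\cup B}$ is determined by the three blocks
\begin{align}
(G_A)_{ab}=G_{ab},\qquad (G_B)_{ab}=G_{\bar a\bar b},\qquad
C_{ab}=\langle c_ac_{\bar b}\rangle=(-1)^{b-1}G_{a\bar b}.
\end{align}
It is not the Gaussian state with these blocks, because $c_ac_{\bar b}$ is not an operator on $A\cup B$. This difference between spins and fermions on disjoint intervals is well known \cite{IP,FC}.

\section{Exact results}\label{results}

\subsection{Stationary state at an end of the chain}

The amplitudes depend on the state to which each interval relaxes, so we describe it first. Modes are points $(k,\lambda)$ of the curve
\begin{align}
\mathcal C:\quad\lambda^2=1+g^2+2g\cos k,\qquad
\int_{\mathcal C}\equiv\sum_{\operatorname{sgn}\lambda=\pm}\int_{-\pi}^{\pi}\frac{dk}{2\pi}.
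\end{align}
For $g\neq1$ this is a pair of circles. For $g=1$ we regard it as the single circle $k=2q$, $\lambda=2\cos q$, with $q\in\mathbb R/2\pi\mathbb Z$. In both cases the functions
\begin{align}
s=\frac{\sin k}{\lambda},\qquad \beta=\frac{1+ge^{-ik}}{\lambda},\qquad
\eta=\frac{g\zeta}{g+(1-\zeta^2)e^{ik}},\qquad \xi=e^{i(n+1)k}\beta\,\frac{\eta}{\eta^*}
\end{align}
are smooth on $\mathcal C$, and $|\beta|=|\xi|=1$. We write
\begin{align}
R(\lambda)=|\eta|^2=\frac{g^2\zeta^2}{(1-\zeta^2)\lambda^2+\zeta^2(g^2+\zeta^2-1)},
\end{align}
which equals $1$ when $\zeta=1$.

Define polynomials by $p_0=0$, $p_1=1$ and $\lambda p_m=J_{m-1}p_{m-1}+J_mp_{m+1}$, using the half-line couplings $(\zeta,g,1,g,1,\dots)$. Let $p(\lambda)=(p_1,\dots,p_{2\ell+1})^T$. The stationary block is
\begin{align}\label{Ginf}
G^\infty=-\int_{\mathcal C}Rs^2\,(\operatorname{Re}\beta)\;p(\lambda)p(\lambda)^T .
\end{align}
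Its eigenvalues have the form $\tanh\theta_\alpha$, with $\alpha=-\ell,\dots,\ell$ and $\theta_{-\alpha}=-\theta_\alpha$.

Let $X$ be a tensor that is antisymmetric in each of two pairs of indices. Using components in a real orthonormal eigenbasis of $G^\infty$, define the norm
\begin{align}\label{norm}
\|X\|^2=\frac12\sum_{\alpha_1<\alpha_2}\sum_{\alpha_3<\alpha_4}
\kappa\Big(\sum_{i=1}^4\theta_{\alpha_i}\Big)\prod_{i=1}^4\cosh\theta_{\alpha_i}\,
\big|X_{\alpha_1\alpha_2,\alpha_3\alpha_4}\big|^2,\qquad \kappa(\theta)=\frac{\theta}{\sinh\theta}.
\end{align}
Finally, with $(u\wedge u')_{ab}=u_au'_b-u_bu'_a$, put
\begin{align}
\Pi(\lambda,\tilde\lambda)=\big(p(\lambda)\wedge p(\tilde\lambda)\big)^{\otimes2},\qquad
Q(\lambda)=\|\Pi(\lambda,-\lambda)\|^2 .
\end{align}
Since $p_1=1$ and $p_2=\lambda/\zeta$, the tensor $\Pi(\lambda,\tilde\lambda)$ is nonzero whenever $\lambda\ne\tilde\lambda$. So $Q$ is an even polynomial which is positive for real $\lambda\neq0$ and vanishes exactly as $\lambda^4$ at the origin.

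\subsection{Evolution of mutual information after the quench}

\subsubsection{Critical case}

Let $g=1$. For odd $\mu$ with $0<\mu<\tau$, define
\begin{align}
q_\mu&=\arcsin\frac\mu\tau,\qquad \lambda_\mu=2\cos q_\mu,\qquad
K_\mu=\frac{2R(\lambda_\mu)}{\sqrt\pi}\,\frac{(\mu/\tau)^3}{(\tau^2-\mu^2)^{1/4}},\\
\Phi_\mu&=(2L+3)\Big(\mu q_\mu+\sqrt{\tau^2-\mu^2}\Big)+2\mu\arg\eta|_{k=2q_\mu}+\frac{(2\mu-3)\pi}{4}.
\end{align}

\emph{Primary peak.} Uniformly for $0\le\tau\le3-\delta$,
\begin{align}\label{R1}
L^2I=F(\tau)+o(1),\qquad
F(\tau)=\begin{cases}0,&\tau\le1,\\[4pt]
\dfrac{16\,R(\lambda_1)^4\,Q(\lambda_1)}{\pi^2\,\tau^{12}\,(\tau^2-1)},&\tau>1.\end{cases}
\end{align}
The function $F$ is continuous. It is positive for $\tau>1$ and vanishes linearly at $\tau=1$. Hence $d^2I_1$ converges to a positive constant, and the peak comes a time of order $L$ after the arrival of the fastest quasi-particles.

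For the parameters of \cite{KP}, namely $\zeta=1$ and $\ell=2$, this becomes
\begin{align}\label{closed}
F(\tau)=\frac{32\,Y}{9\pi^2\tau^{14}}\sum_{\theta,\theta'}w_\theta\,w_{\theta'}\,\kappa(\theta+\theta'),\qquad Y=4(1-\tau^{-2}).
\end{align}
With $\theta_1=\frac12\ln3$ and $\theta_2=\ln(2+\sqrt3)$, the nine weights are
\begin{align}\label{weights}
w_0&=4Y^2\big[(Y-1)^4+(Y-3)^4\big],\nonumber\\
w_{\pm\theta_1}&=\tfrac{2}{\sqrt3}(Y-1)^2(Y-3)^4,\qquad w_{\pm\theta_2}=2(Y-1)^4(Y-3)^2,\nonumber\\
w_{\pm(\theta_2+\theta_1)}&=\tfrac{2}{\sqrt3}(2-\sqrt3)\,Y^2(Y-1)^2(Y-3)^2,\nonumber\\
w_{\pm(\theta_2-\theta_1)}&=\tfrac{2}{\sqrt3}(2+\sqrt3)\,Y^2(Y-1)^2(Y-3)^2 .
\end{align}
Evaluating this expression gives a maximum $F\approx665$ at $\tau\approx1.016$.

\emph{Revivals.} For odd $\nu\ge3$, uniformly for $|\tau-\nu|\le1$,
\begin{align}\label{R2}
L^{5/3}I=\frac{16\Ai(y)^2}{\zeta^4\nu^{2/3}}\,
\Big\|\sum_{\mu=1,3,\dots,\nu-2}K_\mu\big[e^{i\Phi_\mu}\Pi(0,\lambda_\mu)-e^{-i\Phi_\mu}\Pi(0,-\lambda_\mu)\big]\Big\|^2+o(1),
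\end{align}
where $\Ai$ is the Airy function and $y=2\nu^{-1/3}L^{2/3}(\nu-\tau)$. Moreover, $d^{5/3}I_\nu$ lies between two positive constants for all large $L$. The ratio $I_\nu/I_1$ thus grows as $L^{1/3}$, so each revival exceeds the primary peak in a long enough chain.

\subsubsection{Non-critical case}

Let $g\ne1$ and $\lambda_*=\sqrt{|1-g^2|}$. For odd $\nu\ge1$, uniformly for $|\tau-\nu|\le1-\delta$,
\begin{align}\label{R3}
L^{4/3}I=\mathcal A\Big(\frac2\nu\Big)^{4/3}\Ai(y)^4+o(1),\qquad
\mathcal A=\left[\frac{2gR(\lambda_*)}{\max(1,g)^3}\right]^4Q(\lambda_*)>0,
\end{align}
where now $y=(2/\nu)^{1/3}L^{2/3}(\nu-\tau)$. For $g<1$ one may take $\delta=0$. In particular,
\begin{align}
d^{4/3}I_\nu\to\mathcal A\,(2/\nu)^{4/3}\max_y\Ai(y)^4,\qquad I_\nu/I_1\to\nu^{-4/3}.
\end{align}
The ratio of the peak heights is independent of $g$, $\zeta$ and $\ell$. The bound $I=O(L^{-4/3})$ holds throughout $0\le\tau\le\tau_{\max}$.

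\section{Mutual information from the correlation matrix of a finite system}

We need two facts about (\ref{G}), both proved in appendix \ref{appA}. The first is that
\begin{align}\label{local}
G_A\to G^\infty,\qquad G_B\to G^\infty
\end{align}
uniformly for $\delta\le\tau\le\tau_{\max}$. The second is that, uniformly for $0\le\tau\le\tau_{\max}$,
\begin{align}\label{cross}
C=\sum_{\nu=1,3,\dots}C^{(\nu)}+Z+O(L^{-5/6}),\qquad
C^{(\nu)}=-2ig\,(-1)^{\frac{\nu-1}2}\int_{\mathcal C}Rs^3\,\xi^\nu e^{4i\lambda t}\,p(\lambda)p(\lambda)^T .
\end{align}
The number of terms is fixed by $\tau_{\max}$, and they obey the following bounds.
\begin{enumerate}
\item $C^{(\nu)}=O(L^{-1/2}D^{-1/4})$, where $D=|\tau-\nu|+L^{-2/3}$. It is negligible for $\tau\le\nu-\delta$.
\item $Z=0$ for $g\le1$. For $g>1$ it is $O(L^{-1/3})$, and it is $O(L^{-1/2})$ when $\tau$ is at least $\delta$ away from $2,6,10,\dots$.
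\item The whole of $C$ is negligible for $\tau\le1-\delta$.
\end{enumerate}

\subsection{Expansion in minors}

Let $\Lambda^2C$ be the tensor of $2\times2$ minors of $C$. We show that, uniformly for $\delta\le\tau\le\tau_{\max}$,
\begin{align}\label{minors}
I=(1+o(1))\,\|\Lambda^2C\|^2 .
\end{align}
A similar suppression of mutual information on passing to a neutral subalgebra is known for field theory vacua \cite{CHMP}.

Put $\Delta=\rho_{A\cup B}-\rho_A\otimes\rho_B$. By Wick's theorem, the connected correlation of two even monomials is a combination, with bounded coefficients, of minors of $C$ of orders $2,4,\dots$. By the Laplace expansion, a minor of order $2m$ is a homogeneous polynomial of degree $m$ in the minors of order two. Hence $\Delta=O(\|\Lambda^2C\|)$. For $\tau\le1-\delta$ this is negligible, and so is $I$ by Fannes' continuity bound \cite{Fannes}. This settles all the statements of section \ref{results} at early times.

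The $p_a$ are orthonormal for a measure that dominates $Rs^2dk/2\pi$, by (\ref{complete}) below. Also $|\operatorname{Re}\beta|<1$ almost everywhere. So the eigenvalues of $G^\infty$ lie in $(-1,1)$.

The symmetry $\lambda\to-\lambda$ shows that $G^\infty$ only connects odd with even indices. We can therefore choose eigenvectors with $e^{-\alpha}_a=(-1)^{a-1}e^\alpha_a$. The modes $c^A_\alpha=\sum_ae_a^\alpha c_a$ and $c^B_\alpha=\sum_be_b^\alpha c_{\bar b}$ then satisfy $c_{-\alpha}=\pm c_\alpha^\dagger$. By (\ref{local}), $\rho_A$ and $\rho_B$ tend to states with eigenvalues $\prod_{\alpha>0}\frac12(1\pm\tanh\theta_\alpha)$. Thus $\rho_A\otimes\rho_B$ tends to a state $\rho$ of full rank.

Now $I$ is the relative entropy of $\rho_{A\cup B}$ with respect to $\rho_A\otimes\rho_B$. The Hessian of the relative entropy is the Kubo--Mori metric \cite{Petz}, so Taylor's theorem gives
\begin{align}\label{KM}
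I=\frac{1+o(1)}2\sum_O\frac{|\Tr\Delta O|^2}{(O,O)},\qquad
(O,O')=\int_0^1\Tr\big(O^\dagger\rho^uO'\rho^{1-u}\big)\,du ,
\end{align}
for any basis of operators that is orthogonal in this inner product.

We use monomials that are Wick-ordered with respect to $\rho$. In each interval and for each $\alpha>0$, choose one of the factors $1$, $c_\alpha$, $c_{-\alpha}$ and $c_\alpha c_{-\alpha}-\langle c_\alpha c_{-\alpha}\rangle_\rho$. Include the mode $c_0$ when it is needed to make the degree in that interval even. These operators are orthogonal for $\Tr\rho\,O^\dagger O'$, and they are eigenvectors of $O\mapsto\rho O\rho^{-1}$. They are therefore orthogonal in (\ref{KM}).

If $O$ contains the modes $\alpha_i$, the integrand of $(O,O)$ is an exponential in $u$. It runs from $\prod_i(1-\tanh\theta_{\alpha_i})$ to $\prod_i(1+\tanh\theta_{\alpha_i})$, so
\begin{align}
(O,O)^{-1}=\kappa\Big(\sum_i\theta_{\alpha_i}\Big)\prod_i\cosh\theta_{\alpha_i}.
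\end{align}

If $O$ has degree zero in either interval, then $\Tr\Delta O=0$. If it has degree two in both, then $\Tr\Delta O$ is, up to sign, the corresponding minor of $C$. In every other case, each term contains either a minor of order at least four, or a minor of order two multiplied by an entry of $G_A-G^\infty$ or $G_B-G^\infty$. Such terms are $o(\|\Lambda^2C\|)$. This proves (\ref{minors}).

To evaluate the minors we use the Cauchy--Binet identity
\begin{align}\label{CB}
\Lambda^2\Big(\sum_iz_i\,p(\lambda^{(i)})p(\lambda^{(i)})^T\Big)=\sum_{i<j}z_iz_j\,\Pi(\lambda^{(i)},\lambda^{(j)}).
\end{align}
We also use the standard leading terms of an oscillatory integral at a simple stationary point and at two coalescing ones \cite{Hormander}.

\subsection{Critical case}

For $g=1$ we have $s=\sin q$ and $\beta=e^{-iq}$. With $N=2L+3$, so that $8t=N\tau$,
\begin{align}\label{Ccrit}
C^{(\mu)}=-4i(-1)^{\frac{\mu-1}2}\int_{-\pi}^\pi\frac{dq}{2\pi}\,R\,(\eta/\eta^*)^\mu\sin^3q\;pp^T\,e^{iN(\mu q+\tau\cos q)} .
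\end{align}
For $\tau\ge\mu+\delta$ the stationary points $q_\mu$ and $\pi-q_\mu$ are simple. Since $N\mu$ is odd, they give
\begin{align}\label{sp}
C^{(\mu)}=-\frac{iK_\mu}{\sqrt L}\Big[e^{i\Phi_\mu}p(\lambda_\mu)p(\lambda_\mu)^T-e^{-i\Phi_\mu}p(-\lambda_\mu)p(-\lambda_\mu)^T\Big]+O(L^{-3/2}).
\end{align}
For $1+\delta\le\tau\le3-\delta$ only $\mu=1$ contributes. Equations (\ref{minors}) and (\ref{CB}) give $L^2I=K_1^4Q(\lambda_1)+o(1)$, which is (\ref{R1}) in that range.

Near $\tau=\nu$ the entries of $C^{(\nu)}$ grow to $L^{-1/3}$, and we must show that its minors remain small. Let $M_j$ be the integral (\ref{Ccrit}) for $\mu=\nu$, with $pp^T$ replaced by $\lambda^j$. Then $C^{(\nu)}=P\,(M_{i+j})_{0\le i,j\le2\ell}\,P^T$, where $P$ is the matrix of coefficients of the $p_a$. Every $2\times2$ minor is therefore a fixed combination of products $M_iM_j$ with $i+j\ge2$.

Put $u=q-\pi/2$, and split the integral at $|u|=u_0$, a large fixed multiple of $\sqrt D$. In the inner part the amplitude and its variation are $O(D^{j/2})$, so (\ref{vdC}) gives $O(L^{-1/2}D^{j/2-1/4})$. In the outer part the derivative of the phase is at least a constant times $Lu^2$, and its second derivative is $O(L|u|)$. One integration by parts bounds that part by a constant times $L^{-1}\big(u_0^{j-2}+\int_{u_0}^\pi u^{j-3}du\big)$. As $D\ge L^{-2/3}$, we obtain
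\begin{align}
M_0=O(L^{-1/2}D^{-1/4}),\quad M_1=O(L^{-1/2}D^{1/4}),\quad M_{j\ge2}=O(L^{-1/2}D^{3/4}+L^{-1}\ln L),
\end{align}
and hence
\begin{align}\label{cancel}
\Lambda^2C^{(\nu)}=O\big(L^{-1}D^{1/2}+L^{-4/3}\ln L\big).
\end{align}
The remainder in (\ref{cross}) changes the minors by only $O(L^{-7/6})$. So for $|\tau-1|\le\delta$, both $L^2I$ and $F$ are $O(\delta)+o(1)$. Since $\delta$ is arbitrary, the proof of (\ref{R1}) is complete.

Now let $\nu\ge3$ and $|\tau-\nu|\le1$. Up to a constant, the phase of $C^{(\nu)}$ is $N(\nu-\tau)u+N\tau u^3/6+O(Nu^5)$. For $|y|\le y_0$, with $y_0$ fixed, it follows that
\begin{align}
C^{(\nu)}=4e^{i\chi}\zeta^{-2}(\nu L)^{-1/3}\Ai(y)\,p(0)p(0)^T+o(L^{-1/3}),
\end{align}
where $\chi$ is real and we used $R(0)=\zeta^{-2}$.

The rest of $C$ is $O(L^{-1/2})$, with leading part given by (\ref{sp}) summed over $\mu<\nu$. Its own minors are $O(L^{-1})$. So are those of $C^{(\nu)}$, by (\ref{cancel}). Only the mixed terms are of order $L^{-5/6}$, and by (\ref{CB}) they give (\ref{R2}). For $|y|>y_0$ we have $C^{(\nu)}=O(L^{-1/3}y_0^{-1/4})$ and $\Ai(y)=O(y_0^{-1/4})$. Both sides of (\ref{R2}) are then $O(y_0^{-1/2})+o(1)$. Letting $y_0\to\infty$ proves uniformity.

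The upper bound on $I_\nu$ follows directly from (\ref{R2}). For the lower bound, average (\ref{R2}) over $-1\le y\le0$, where $\Ai$ is bounded away from zero. This window lasts a time of order $L^{1/3}$. Within it the phases $\pm\Phi_\mu$ are linear in $t$ up to $o(1)$, with the distinct frequencies $\pm4\lambda_\mu$. The cross terms in the squared norm therefore average to $o(1)$. The diagonal terms $K_\mu^2\|\Pi(0,\pm\lambda_\mu)\|^2$ have positive limits, which proves the bound.

\subsection{Non-critical case}

Let a prime denote $d/dk$. For $g\ne1$, exactly two points of $\mathcal C$ have $\lambda'=-v/2$. At these points
\begin{align}
\lambda=\pm\lambda_*,\qquad s=\frac1{\max(1,g)},\qquad\lambda''=0,\qquad\lambda'''=\frac v2 .
\end{align}
At a displacement $u$ from either point, the phase $\nu nk+4\lambda t$ is a constant plus $L(\nu-\tau)u+L\tau u^3/6+O(|u|+Lu^4)$. So for bounded $y$,
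\begin{align}
C^{(\nu)}=\frac{2gR(\lambda_*)}{\max(1,g)^3}\Big(\frac{2}{\nu L}\Big)^{1/3}\Ai(y)\sum_\pm e^{i\chi_\pm}\,p(\pm\lambda_*)p(\pm\lambda_*)^T+o(L^{-1/3}),
\end{align}
with $\chi_\pm$ real. All the other terms of (\ref{cross}) are $O(L^{-1/2})$ in the stated range of $\tau$.

By (\ref{CB}) the phases enter $\Lambda^2C$ only through the overall factor $e^{i(\chi_++\chi_-)}$. Equation (\ref{minors}) then gives (\ref{R3}). For $|y|>y_0$ both sides are $O(y_0^{-1})+o(1)$, so the convergence is uniform. Finally, $C=O(L^{-1/3})$ for all $\tau\le\tau_{\max}$, which gives $I=O(L^{-4/3})$.

\section{Outlook}

We have shown that the mutual information peak of a free spin chain can decay as fast as $d^{-2}$. A decay faster than $d^{-1/2}$ or $d^{-2/3}$ is therefore not by itself evidence of interactions or of chaos. Within this one model the exponent depends on the transverse field and on which peak is measured.

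Our statements are asymptotic, and they should not be fitted to the lengths $L\le26$ of \cite{KP}. The maximum of (\ref{closed}) lies only $0.016$ behind the front, whose width in $\tau$ is about $\frac12L^{-2/3}$. This suggests that the $d^{-2}$ law sets in only well beyond $L\approx200$. Such lengths are accessible through (\ref{G}), which involves matrices of size $2L+2$.

Several questions remain open. The amplitude $\mathcal A$ vanishes as $(1-g^2)^2$, which suggests a crossover between (\ref{R1}) and (\ref{R3}) at $|g-1|\sim L^{-1/3}$. For $g>1$ the edge modes may produce extra peaks near $\tau=2,6,10,\dots$, which we have only bounded. The main open problem is to prove that a bulk longitudinal field makes the primary peak decay faster than any power.

\appendix

\section{Analytic results for the correlation matrix}\label{appA}

\subsection{Bounds on wave packets}

For a smooth function $f$ on $\mathcal C$ and an integer $x$, put
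\begin{align}
W_f(x,t)=\int_{\mathcal C}f\,e^{ikx+2i\lambda t},\qquad |t|=O(n).
\end{align}
Suppose $x$ is at a distance of at least $\delta n$ from the values of $-2t\lambda'$ on the support of $f$. Repeated integration by parts then gives $W_f=O((n+|x|)^{-m})$ for every $m$.

The dispersion relation gives
\begin{align}
\lambda'=-gs,\qquad\lambda^3\lambda''=-g(1+g\cos k)(g+\cos k),\qquad 3\lambda'\lambda''+\lambda\lambda'''=-\lambda\lambda' .
\end{align}
For $g=1$ we have $\lambda''=-\lambda/4$. In all cases the zeros of $\lambda''$ are simple, and they occur exactly where $2|\lambda'|$ takes its maximal value $v$.

We use van der Corput's lemma \cite{Stein}. If the $m$th derivative of the phase is at least $\Omega$ in modulus on an interval, and is monotone when $m=1$, then the integral is $O(\Omega^{-1/m})$ times the supremum plus the variation of the amplitude. For $|t|\ge\delta n$ this yields
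\begin{align}\label{vdC}
W_f(x,t)=O(n^{-1/2}D^{-1/4}),\qquad D=\min\Big(1,\frac{\big||x|-v|t|\big|}{n}\Big)+n^{-2/3}.
\end{align}
Indeed, $\lambda''$ and $\lambda'''$ never vanish together, so $W_f=O(n^{-1/3})$. This covers $D\le2n^{-2/3}$. For larger $D$, consider the points within a small multiple of $\sqrt D$ from a zero of $\lambda''$. There the first derivative of the phase is at least a constant times $nD$. Elsewhere the second derivative is at least a constant times $n\sqrt D$. Both regions obey (\ref{vdC}).

The same proof applies on any sub-arc, with the same dependence on the amplitude. The entries of $C^{(\nu)}$ have the form $W_f(\nu n,2t)$, so the bounds stated for them follow.

\subsection{Sum over reflections}

Define a vector $\psi$ by
\begin{align}
\psi_{2r}=-is\eta\,e^{irk},\qquad \psi_{2r-1}=-is\eta\beta\,e^{irk},
\end{align}
except that $\psi_1$ and $\psi_{2n}$ are divided by $\zeta$. With $\mathbf e_m$ the unit vectors, direct substitution gives
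\begin{align}\label{residual}
(\lambda-T)\psi=-igs\,(\mathbf e_1+\xi\,\mathbf e_{2n}).
\end{align}
Under $k\to-k$ at fixed $\lambda$ we have $s\to-s$, $\xi\to\xi^{-1}$ and $\psi\to\psi^*$. Also $\operatorname{Re}\psi_1=Rs^2$. So (\ref{residual}) implies $\operatorname{Re}\psi_m=Rs^2p_m$, with an extra factor $1/\zeta$ at $m=2n$.

On the half-line, the $(1,1)$ entry of the resolvent is $\psi_1/(-igs)$ continued to $|e^{ik}|<1$, namely
\begin{align}
\frac{g+e^{ik}}{\lambda\,[g+(1-\zeta^2)e^{ik}]} .
\end{align}
Because $|1-\zeta^2|<g$, its only possible pole is at $\lambda=0$, and this pole occurs only for $g>1$. Call its residue $\omega$, and set $\omega=0$ for $g\le1$. The corresponding edge mode $z_m=p_m(0)$ lives on odd sites and decays as $g^{-m/2}$.

By Stieltjes inversion, the spectral measure is $Rs^2dk/2\pi$ on $\mathcal C$ together with the atom $\omega$ at zero. The $p_m$ are its orthonormal polynomials, so
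\begin{align}\label{complete}
\int_{\mathcal C}Rs^2p_ap_m+\omega z_az_m=\delta_{am}.
\end{align}

Fix an integer $M>\tau_{\max}$. We claim that for $|t|\le\tau_{\max}t_0$,
\begin{align}\label{images}
u_a(t)\equiv e^{2iTt}\mathbf e_a=\sum_{j=-M}^M\int_{\mathcal C}p_a(\lambda)\,e^{2i\lambda t}\,\xi^{2j}\,\psi+\omega z_az+\text{negligible}.
\end{align}
At $t=0$ this follows from (\ref{complete}), since the terms with $j\neq0$ have no stationary point.

Next apply $\partial_t-2iT$ to the right side and use (\ref{residual}). The coefficient of $\mathbf e_1$ vanishes because $s\sum_j\xi^{2j}$ is odd in $k$. In the coefficient of $\mathbf e_{2n}$, the terms $s\,\xi^{2j+1}$ with $-M\le j<M$ cancel for the same reason. The term $j=M$ has no stationary point, and $\omega Tz$ is exponentially small. The right side thus solves the evolution equation up to a negligible source. Since $e^{2iTt}$ is unitary, Duhamel's formula proves (\ref{images}).

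In cell $r$, the $j$th term of (\ref{images}) has the form $W_f(r+2jn,t)$, with $f$ independent of $n$ and $t$.

\subsection{Correlations between the two ends}

Write $u_a(m,t)$ for the components of $u_a(t)$, and put $r'=n+1-r$. By (\ref{G}) and the reflection symmetry of $T$,
\begin{align}\label{sumr}
G_{a\bar b}=-\sum_{r=1}^n\big[u_a(2r-1,t)\,u_b(2r'-1,-t)+u_a(2r,t)\,u_b(2r',-t)\big]+(\text{terms from }V).
\end{align}
Insert (\ref{images}), and set the edge mode aside for the moment. Each term is a product $W_f(x,t)W_{\tilde f}(x',-t)$ with $x=r+2jn$ and $x'=r'+2j'n$.

Call such a product an \emph{end term} if one of $x,x'$ is within $O(1)$ of an even multiple of $n$ and the other is within $O(1)$ of an odd multiple. Then $|x|$ and $|x'|$ differ by at least $n-O(1)$, so at most one of them is within $n/3$ of $vt$. By (\ref{vdC}), an end term is $O(n^{-1/3}n^{-1/2})=O(n^{-5/6})$. It is negligible for $\tau\le2-\delta$, because the factor at the odd multiple then has no stationary point. The matrix $V$ and the factors $1/\zeta$ in $\psi_1,\psi_{2n}$ produce only finitely many end terms, and we drop them.

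Decompose $f$ and $\tilde f$ by a fixed smooth partition of unity on $\mathcal C$, with arcs of length $\epsilon$. Choose $\epsilon$ so small that $2t\lambda'$ varies by less than $n/20$ on any arc of length $3\epsilon$. Each piece of $W_f$ is then negligible unless $x$ is within $n/10$ of $-2t\lambda'$, evaluated at the centre of its arc. Pairs of arcs are of three kinds.

\begin{enumerate}
\item \emph{The momenta are separated by at least $\epsilon$ modulo $2\pi$.} Sum the geometric series $\sum_re^{ir(k-\tilde k)}$. Its denominator is smooth and nonzero on the support. Expanding the resulting amplitude in a double Fourier series gives a rapidly convergent sum of end terms, so their bounds apply.

\item \emph{The arcs are close on $\mathcal C$.} The product is negligible unless $|x+x'|\le n/2$. This never happens, since $x+x'=n+1+2(j+j')n$.

\item \emph{The arcs are close after $\lambda\to-\lambda$ is applied to one of them.} The product is negligible unless $|x-x'|\le n/2$, where $x-x'=2r-n-1+2(j-j')n$. For $j\ne j'$ this fails for all $1\le r\le n$. For $j=j'$ it fails for all $r$ outside that range. We may therefore keep only $j=j'$ and extend the sum to $r\in\mathbb Z$, which sets $\tilde k=k$.
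\end{enumerate}

Under $\lambda\to-\lambda$ the functions $s,\beta,\xi$ change sign and $\eta$ does not. Summing the third kind over the partition gives
\begin{align}
-\sum_{j=-M}^M\int_{\mathcal C}p_a(\lambda)p_b(-\lambda)\,e^{4i\lambda t}\,\xi^{4j}s^2\eta^2e^{i(n+1)k}(1-\beta^2)
=-2ig\sum_{j=-M}^M\int_{\mathcal C}Rs^3\xi^{4j+1}e^{4i\lambda t}p_a(\lambda)p_b(-\lambda).
\end{align}
Here we used $\beta^{-1}-\beta=2igs$ and $\eta^2e^{i(n+1)k}\beta=R\xi$. Now substitute $k\to-k$ in the terms with $j<0$, and use $p_b(-\lambda)=(-1)^{b-1}p_b(\lambda)$. The result is the sum in (\ref{cross}).

For $g>1$, let $Z$ collect the terms containing an edge mode. The term with both edge modes is exponentially small. In each of the others, one edge mode confines $r$ to its own end of the chain, with exponentially decaying weights. It multiplies a packet from the opposite end, evaluated near an odd multiple of $n$.

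By (\ref{vdC}) such a term is $O(n^{-1/3})$. Since $vt=\tau n/2+O(1)$, it is $O(n^{-1/2})$ when $\tau$ is at least $\delta$ away from $2,6,10,\dots$. It is negligible for $\tau\le2-\delta$. This completes the proof of (\ref{cross}) and of the bounds listed after it.

\subsection{Relaxation at one end}

By compactness, it suffices to prove (\ref{local}) along sequences with $t/n\to\vartheta>0$. We have
\begin{align}
G_{ab}=-\sum_{r=1}^n\big[u_a(2r-1,t)\,u_b(2r,t)^*+u_a(2r,t)\,u_b(2r-1,t)^*\big]+(\text{terms from }V).
\end{align}
The term with two edge modes vanishes, because $G(0)$ connects odd sites with even ones. Terms with one edge mode are $O(n^{-1/3})$.

The remaining products are $W_f(r+2jn,t)W_{\tilde f}(r+2j'n,t)^*$, and we decompose them as before. Pairs of the first kind, and the corrections in the first and last cells, contribute $O(n^{-2/3})$.

For pairs of the third kind, put $\tilde k=k+u$ and integrate over $k$ first. With $\lambda(k)$ the local branch, the phase is $2t[\lambda(k)+\lambda(k+u)]$ plus a linear function. For small $\epsilon$, its second or its third derivative is at least a constant times $n$ throughout the arc. So the $k$ integral is $O(n^{-1/3})$. Since $\int_{-\pi}^\pi|\sum_{r=1}^ne^{iru}|\,du=O(\ln n)$, these pairs contribute $O(n^{-1/3}\ln n)$.

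Pairs of the second kind are negligible unless $j=j'$, because otherwise the two arguments differ by at least $2n$. For $f$ supported on a short arc, Parseval's identity gives
\begin{align}
\sum_{x\in\mathbb Z}e^{iux/n}|W_f(x,t)|^2=\int_{\mathcal C}f(k)f(k+u/n)^*e^{2it[\lambda(k)-\lambda(k+u/n)]}\ \longrightarrow\ \int_{\mathcal C}|f|^2e^{-2iu\vartheta\lambda'} .
\end{align}
The limiting distribution of $x/n$ has no atoms. L\'evy's continuity theorem and polarization then give
\begin{align}
\sum_{r=1}^nW_f(r+2jn,t)\,W_{\tilde f}(r+2jn,t)^*\ \longrightarrow\ \int_{\mathcal C}f\tilde f^*\;\mathbf 1\big[2j<-2\vartheta\lambda'<2j+1\big].
\end{align}
Summing over the partition and over $j$, we find
\begin{align}
G_{ab}\ \longrightarrow\ -\int_{\mathcal C}2Rs^2(\operatorname{Re}\beta)\,p_ap_b\sum_{j}\mathbf 1\big[2j<-2\vartheta\lambda'<2j+1\big].
\end{align}
For almost every $k$, the sum of indicators equals one at exactly one of the points $k$ and $-k$. The rest of the integrand is even in $k$, so the limit is (\ref{Ginf}). Both $T$ and $\mathsf S$ are reflection symmetric, and the same argument applies to $G_B$.

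\section{Closed form for intervals of two spins}

For $g=\zeta=1$ we have $\operatorname{Re}\beta=\lambda/2$. With $\ell=2$, the matrix $G^\infty$ is then $-\frac12$ times the adjacency matrix of a path of five sites. Its eigenvectors are $\sin(a\phi)/\sqrt3$, with $\phi=\pi/6,2\pi/6,\dots,5\pi/6$. Writing $E=2\cos\phi\in\{0,\pm1,\pm\sqrt3\}$, we have $\tanh\theta=-E/2$ and $\cosh\theta=1/\sin\phi$.

By the Christoffel--Darboux identity, the component of $p(\lambda)$ along such an eigenvector is
\begin{align}
\pm\frac{p_6(\lambda)\sin\phi}{\sqrt3\,(\lambda-E)},\qquad p_6(\lambda)=\lambda(\lambda^2-1)(\lambda^2-3),
\end{align}
with a sign that does not depend on $\lambda$. With $Y=\lambda^2$, it follows that
\begin{align}
\cosh\theta\cosh\theta'\,\big|\big(p(\lambda)\wedge p(-\lambda)\big)_{\phi\phi'}\big|^2
=\frac Y3\left[\frac43\sin\phi\sin\phi'\,(E-E')^2\,\frac{Y^2(Y-1)^4(Y-3)^4}{(Y-E^2)^2(Y-E'^2)^2}\right].
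\end{align}
Group the ten pairs $\phi<\phi'$ by the value of $\theta+\theta'$. The square brackets then add up to the weights (\ref{weights}), and (\ref{norm}) gives
\begin{align}
Q=\frac{Y^2}{18}\sum_{\theta,\theta'}w_\theta\,w_{\theta'}\,\kappa(\theta+\theta').
\end{align}
Inserting this in (\ref{R1}), with $\tau^2-1=\tau^2Y/4$, yields (\ref{closed}).

\begin{thebibliography}{99}
\bibitem{AC} V. Alba and P. Calabrese, \emph{Quantum information scrambling after a quantum quench}, Phys. Rev. B \textbf{100}, 115150 (2019), arXiv:1903.09176.
\bibitem{KP} S. Khetrapal and E. T. M. Pedersen, \emph{Mutual information scrambling in Ising spin chain}, arXiv:2402.13558.
\bibitem{CC} P. Calabrese and J. Cardy, \emph{Evolution of entanglement entropy in one-dimensional systems}, J. Stat. Mech. (2005) P04010.
\bibitem{PB} G. Parez and R. Bonsignori, \emph{Analytical results for the entanglement dynamics of disjoint blocks in the XY spin chain}, arXiv:2210.03637.
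\bibitem{MAC} R. Modak, V. Alba and P. Calabrese, \emph{Entanglement revivals as a probe of scrambling in finite quantum systems}, arXiv:2004.08706.
\bibitem{CPV} M. Campostrini, A. Pelissetto and E. Vicari, \emph{Quantum Ising chains with boundary fields}, arXiv:1507.08391.
\bibitem{IP} F. Igl\'oi and I. Peschel, \emph{On reduced density matrices for disjoint subsystems}, EPL \textbf{89}, 40001 (2010).
\bibitem{FC} M. Fagotti and P. Calabrese, \emph{Entanglement entropy of two disjoint blocks in XY chains}, arXiv:1003.1110.
\bibitem{CHMP} H. Casini, M. Huerta, J. M. Mag\'an and D. Pontello, \emph{Entanglement entropy and superselection sectors I. Global symmetries}, JHEP \textbf{02} (2020) 014.
\bibitem{Fannes} M. Fannes, \emph{A continuity property of the entropy density for spin lattice systems}, Commun. Math. Phys. \textbf{31}, 291 (1973).
\bibitem{Petz} D. Petz, \emph{Geometry of canonical correlation on the state space of a quantum system}, J. Math. Phys. \textbf{35}, 780 (1994).
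\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I} (Springer, 1983), section 7.7.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), chapter VIII.
\end{thebibliography}

\end{document}
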